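\documentclass[11pt,reqno,twoside]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{cite}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Global Estimates\\ for Generalized Forchheimer Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pressure of a slightly compressible fluid obeying a generalized Forchheimer law solves a degenerate parabolic equation. For time-dependent Dirichlet data, Hoang and Kieu bounded its gradient and time derivative up to the boundary, for every positive time, and independently of the initial data as time tends to infinity. We give a short proof of these estimates which uses no iteration. The gradient bound comes from one quadratic barrier and an elementary interpolation, and the time derivative is then controlled by Nash's inequality. The hypotheses are unchanged, while the exponential dependence on the data is improved to a polynomial one.
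\end{abstract}

\pagestyle{myheadings}
\markboth{Generalized Forchheimer Flows}{A Short Proof of the Global Estimates}

\section{Introduction}\label{intro}

Darcy's law makes the velocity of a fluid in a porous medium proportional to the pressure gradient. For faster flows it is replaced by nonlinear laws that go back to Forchheimer \cite{Forch}. A general family of such laws was analyzed for slightly compressible fluids in \cite{ABHI,HI,HIKS}. It leads to a parabolic equation for the pressure whose ellipticity is lost as the gradient grows, so a pointwise bound for the gradient is the central estimate. Hoang and Kieu obtained it in the interior in \cite{HK1}, and on the whole domain in \cite{HK2}. The final results of the latter paper, its Theorems 7.2, 7.3, 8.2 and 8.3, bound the $L^\infty$-norms of the gradient and the time derivative by the initial and boundary data, and, for large time, by the boundary data alone.

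The proof in \cite{HK2} starts from an $L^\alpha$-estimate for the pressure and has five stages. A De Giorgi iteration bounds the pressure. Flattening of the boundary, an exponential substitution and a barrier bound the gradient on the boundary. A Ladyzhenskaya--Uraltseva iteration bounds the gradient in every $L^s$. Two more De Giorgi iterations, based on a weighted parabolic embedding, then bound the gradient and the time derivative. For equations and systems of $p$-Laplacian type, related Lipschitz estimates are proved up to the boundary in \cite{DMV,Bog,Strunk}, and in the interior, under general growth conditions, in \cite{BL}.

The present paper starts from the same $L^\alpha$-estimate but treats the gradient first. The maximum principle, applied with a single quadratic polynomial, bounds the gradient by a \emph{power} of the pressure's maximum. That maximum is in turn bounded by the $L^\alpha$-norm and a power of the gradient. The product of the two powers is less than one exactly when $\alpha$ exceeds the threshold assumed in \cite{HK2}, and so the estimate closes. Neither a prior $L^\infty$-estimate for the pressure nor any integral estimate for the gradient is needed. For the time derivative, one differential inequality takes the place of the last iteration.

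The devices we use have known sources. Comparing a solution's values at two points is Kruzhkov's method \cite{Kru}, see also Ishii and Lions \cite{IL}. The closest work is that of Andrews and Clutterbuck \cite{AC}. For zero Dirichlet data on convex and mean convex domains, they apply one profile first to the distance from the boundary and then to the distance between two points. Proposition \ref{lip} follows their scheme, with a profile concave enough to absorb the boundary's curvature and the time-dependent data. Absorbing an interpolation term by means of a weighted supremum is familiar from Schauder theory \cite[Chapter 6]{GT}. Proposition \ref{nashprop} is a form of Nash's linear estimate \cite{Nash}. Its proof combines time-dependent truncation levels, which Perthame and Vasseur \cite{PV} used to avoid De Giorgi's iteration, with finite-time extinction through Nash's inequality, as in Carles and Gallo \cite{CG}. Our contribution is to put these together so that the iterations of \cite{HK2} become unnecessary.

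In section \ref{prelim}, we describe the equation and collect a few elementary facts. Section \ref{previous} sets up the problem and quotes the $L^\alpha$-estimate of \cite{HIKS}, the only earlier estimate for the solution that we use. The gradient is treated in section \ref{gradsec} and the time derivative in section \ref{timesec}, the results being Theorems \ref{gradthm} and \ref{timethm}. In section \ref{compare}, we check that they imply the four theorems of \cite{HK2} for all admissible exponents.

\section{Preliminaries}\label{prelim}

A generalized Forchheimer law relates the velocity $v$ and the pressure $p$ by $g(|v|)v=-\nabla p$, where
\[
g(s)=a_0+a_1s^{\alpha_1}+\dots+a_Ns^{\alpha_N},\qquad N\ge1,\quad 0<\alpha_1<\dots<\alpha_N,\quad a_0,\dots,a_N>0.
\]
Equivalently, $v=-F(\nabla p)$ with
\[
F(z)=K(|z|)z,\qquad K(\xi)=1/g(s)\quad\text{for }\xi=sg(s),\ s\ge 0.
\]
Put $a=\alpha_N/(1+\alpha_N)\in(0,1)$. The numbers $g(s)$ and $1+\xi$ are comparable to $(1+s)^{\alpha_N}$ and $(1+s)^{1+\alpha_N}$, so $K(\xi)$ is comparable to $(1+\xi)^{-a}$. Moreover,
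\[
-\frac{\xi K'(\xi)}{K(\xi)}=\frac{sg'(s)}{g(s)+sg'(s)}\in[0,a],
\]
and this ratio tends to $0$ with $\xi$. Thus $K$ is decreasing, $F$ is of class $C^1$, and the symmetric matrix $DF(z)$ has the eigenvalues $K(|z|)$ and $K(|z|)+|z|K'(|z|)$. Consequently, there are $c_1,c_2>0$ such that
\begin{equation}\label{ell}
c_1(1+|z|)^{-a}\,\Id\le DF(z)\le c_2(1+|z|)^{-a}\,\Id\quad\text{for all }z.
\end{equation}

Let $U\subset\R^n$, $n\ge2$, be a bounded domain whose boundary $\Gamma$ is of class $C^2$. We write $\norm{\cdot}_s$ for the norm of $L^s(U)$, and $d(x)=\operatorname{dist}(x,\Gamma)$. There is $r_U>0$ such that $d$ is of class $C^2$, with $|\nabla d|=1$, on $\{x\in\bar U:d(x)\le r_U\}$, see \cite[Lemma 14.16]{GT}. Since any $x,y\in\bar U$ are joined in $\bar U$ by a path of length at most $C_U|x-y|$, we also have
\begin{equation}\label{path}
|u(x)-u(y)|\le C_U\norm{\nabla u}_\infty|x-y|\quad\text{for }u\in C^1(\bar U).
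\end{equation}

\begin{lemma}
Let $\alpha\ge1$. If $u$ is Lipschitz on $\bar U$ and vanishes on $\Gamma$, then
\begin{align}
\norm{u}_\infty^{n+\alpha}&\le C(n,\alpha)\norm{u}_\alpha^\alpha\norm{\nabla u}_\infty^n,\label{interp}\\
\norm{u}_2^{2n+4}&\le C(n)\norm{\nabla u}_2^{2n}\norm{u}_1^4.\label{nash}
\end{align}
\end{lemma}
\begin{proof}
Extend $u\not\equiv0$ by zero to $\R^n$. Then $|u|\ge\norm{u}_\infty/2$ on a ball of radius $\norm{u}_\infty/(2\norm{\nabla u}_\infty)$, which gives \eqref{interp}. Inequality \eqref{nash} is Nash's inequality in $\R^n$ \cite{Nash}.
\end{proof}

\section{Previous results}\label{previous}

As in \cite{HK2}, the pressure of a slightly compressible fluid is modeled by the problem
\begin{equation}\label{ibvp}
\begin{cases}
p_t=\nabla\cdot F(\nabla p)=\tr\big(DF(\nabla p)\nabla^2p\big)&\text{in }U\times(0,\infty),\\
p=\psi&\text{on }\Gamma\times(0,\infty),\\
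p(\cdot,0)=p_0&\text{in }U.
\end{cases}
\end{equation}
We fix an extension $\Psi$ of $\psi$ such that $\Psi$, $\nabla\Psi$, $\nabla^2\Psi$, $\Psi_t$ and, in section \ref{timesec}, $\nabla\Psi_t$ are continuous on $\bar U\times[0,\infty)$. Let $\bar p=p-\Psi$ and $\bar p_0=p_0-\Psi(\cdot,0)$. We also fix an exponent
\begin{equation}\label{alcond}
\alpha\ge2\quad\text{with}\quad\alpha>\frac{an}{2-a}.
\end{equation}

\textbf{Solutions.} We work in the class of \cite[section 3]{HK2}. That is, $p$, $\nabla p$, $p_t$ are continuous on $\bar U\times(0,\infty)$, $\nabla^2p$ is continuous on $U\times(0,\infty)$, and $p\in C([0,\infty);W^{1,2-a}(U)\cap L^\alpha(U))$.

\textbf{Constants.} The letters $C$ and $c$ stand for positive constants, not always the same, that depend only on $g$, $n$, $U$ and the fixed exponents.

The $L^\alpha$-norm of $\bar p$ is controlled by the quantities
\begin{gather*}
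A(\alpha,t)=\norm{\nabla\Psi(t)}_{\alpha(2-a)/2}^{\alpha-a}+\norm{\Psi_t(t)}_\alpha^{\frac{\alpha-a}{1-a}},\\
A(\alpha)=\limsup_{t\to\infty}A(\alpha,t),\qquad \beta(\alpha)=\limsup_{t\to\infty}\,[A'(\alpha,t)]^-.
\end{gather*}
Statements involving $\beta(\alpha)$ presuppose that $A(\alpha,\cdot)\in C^1((0,\infty))$. Let $Env\,A(\alpha,\cdot)$ be any continuous increasing majorant of $A(\alpha,\cdot)$, and set
\begin{gather*}
\mathcal N_1(t)=1+\norm{\bar p_0}_\alpha+[Env\,A(\alpha,t)]^{\frac1{\alpha-a}},\qquad
\mathcal N_2=1+A(\alpha)^{\frac1{\alpha-a}},\\
\mathcal N_3(t)=1+\beta(\alpha)^{\frac1{\alpha-2a}}+\sup_{[t-1,t]}A(\alpha,\cdot)^{\frac1{\alpha-a}}.
\end{gather*}

The next result is the energy estimate associated with the test function $|\bar p|^{\alpha-2}\bar p$. It is also taken as known in \cite{HK2}.

\begin{theorem}[{\cite[Theorem 4.3]{HIKS}}]\label{Lalpha}
{\rm(i)} $\norm{\bar p(t)}_\alpha\le C\mathcal N_1(t)$ for all $t\ge0$.

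{\rm(ii)} If $A(\alpha)<\infty$, then $\limsup_{t\to\infty}\norm{\bar p(t)}_\alpha\le C\mathcal N_2$.

{\rm(iii)} If $\beta(\alpha)<\infty$, then $\norm{\bar p(t)}_\alpha\le C\big(1+\beta(\alpha)^{\frac1{\alpha-2a}}+A(\alpha,t)^{\frac1{\alpha-a}}\big)$ for all large $t$.
\end{theorem}

\section{$L^\infty$-estimates for the gradient}\label{gradsec}

In this section and the next, $p$ solves \eqref{ibvp} and $I=[T_0,T_0+T]$, where $T_0>0$ and $0<T\le1$. In the proofs we translate time so that $I=[0,T]$. Because $T_0>0$, the solution is then regular up to and including $t=0$. Define
\[
B_I=1+\max_I\Big(\norm{\nabla\Psi}_\infty+\norm{\nabla^2\Psi}_\infty+\norm{\Psi_t}_\infty^{\frac2{2-a}}\Big),\qquad
Y_I=1+\max_I\norm{\bar p}_\alpha.
\]

We begin by bounding the gradient in terms of the maximum of $|\bar p|$.

\begin{proposition}\label{lip}
Let $M=1+\max_I\norm{\bar p}_\infty$. Then
\begin{equation}\label{lipest}
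\norm{\nabla p(T_0+T)}_\infty\le C\Big(B_I+(M^2/T)^{\frac1{2-a}}\Big).
\end{equation}
\end{proposition}
\begin{proof}
Let $\Lambda\ge\max\{2,C_U,1/r_U\}$ be a large constant. In Steps 1 and 2 below, $C$ and $c$ do not depend on it. Put
\[
L=\Lambda\Big(B_I+(M^2/T)^{\frac1{2-a}}\Big),\qquad r=\frac ML,\qquad D=\frac{L^{2-a}}M.
\]
We have $L\ge\Lambda M$, and each of $|\Psi_t|^2$, $M^2$, $M^2/T$ is at most $L^{2-a}/\Lambda$. Hence $r\le r_U$ and
\begin{equation}\label{small}
\max\big\{L^{1-a},\ |\Psi_t|,\ M/T\big\}\le D/\Lambda\quad\text{on }\bar U\times I.
\end{equation}
The barrier is
\[
\varphi(s,t)=2Ls-\frac{L^2s^2}{2M}+M\Big(1-\frac tT\Big),\qquad 0\le s\le r,\quad 0\le t\le T.
\]
It satisfies
\[
L\le\varphi_s\le2L,\qquad \varphi_{ss}=-L^2/M,\qquad \varphi_t=-M/T,\qquad \varphi\ge Ls,
\]
and $\varphi\ge M$ when $s=r$ or $t=0$.

\textbf{Step 1.} We claim that
\begin{equation}\label{bdry}
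|\bar p(x,t)|\le\varphi(d(x),t)\quad\text{for }x\in\bar U,\ d(x)\le r,\ t\in I.
\end{equation}
As $-p$ solves the same equation, it suffices to bound $\bar p$ from above. The function $\bar p-\varphi(d,t)$ is nonpositive where $d=0$, $d=r$ or $t=0$. So if its maximum is positive, it is attained at a point with $0<d<r$ and $t>0$. At that point
\begin{gather*}
p_t\ge\Psi_t-M/T,\qquad \nabla p=\nabla\Psi+\varphi_s\nabla d,\\
\nabla^2p\le\nabla^2\Psi+\varphi_s\nabla^2d-\frac{L^2}M\,\nabla d\otimes\nabla d.
\end{gather*}
Since $|\nabla\Psi|,|\nabla^2\Psi|\le L/2$, we have $L/2\le|\nabla p|\le3L$ and $|\nabla^2\Psi+\varphi_s\nabla^2d|\le CL$. By \eqref{ell}, the eigenvalues of $DF(\nabla p)$ lie between $cL^{-a}$ and $CL^{-a}$. The equation and \eqref{small} now give
\[
-\frac{2D}\Lambda\le p_t=\tr\big(DF(\nabla p)\nabla^2p\big)\le CL^{1-a}-cD\le\Big(\frac C\Lambda-c\Big)D.
\]
This is impossible for large $\Lambda$, and \eqref{bdry} follows.

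\textbf{Step 2.} We claim that
\[
Z(x,y,t)=p(x,t)-p(y,t)-3\varphi(|x-y|,t)\le0\quad\text{for }x,y\in\bar U,\ |x-y|\le r,\ t\in I.
\]
By \eqref{path}, $|\Psi(x,t)-\Psi(y,t)|\le L|x-y|\le\varphi(|x-y|,t)$, so that
\[
Z\le\bar p(x,t)-\bar p(y,t)-2\varphi(|x-y|,t).
\]
The right-hand side is nonpositive when $x=y$, $|x-y|=r$ or $t=0$. By \eqref{bdry}, it is also nonpositive when one of $x,y$ lies on $\Gamma$, because $d\le|x-y|$ at the other point. So if the maximum of $Z$ is positive, it is attained with $x,y\in U$, $0<|x-y|<r$ and $t>0$. There, with $e=(x-y)/|x-y|$,
\[
p_t(x,t)-p_t(y,t)\ge-3M/T,\qquad \nabla p(x,t)=\nabla p(y,t)=3\varphi_se.
\]
In particular, the equation has the same coefficient matrix $\mathcal A=DF(3\varphi_se)\ge cL^{-a}\,\Id$ at $x$ and at $y$.

Let $S=\nabla^2p(x,t)-\nabla^2p(y,t)$. The distance $|x-y|$ stays constant when $(x,y)$ moves in a direction $(z,z)$, and grows at rate $2$ in the direction $(e,-e)$. The second derivatives of $Z$ in these directions are therefore $Sz\cdot z$ and $Se\cdot e-12\varphi_{ss}$, and both are nonpositive. Thus $S\le0$ and $\tr S\le Se\cdot e\le-12L^2/M$. Using \eqref{small} again,
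\[
-\frac{3D}\Lambda\le p_t(x,t)-p_t(y,t)=\tr(\mathcal AS)\le cL^{-a}\tr S\le-12cD.
\]
This too is impossible for large $\Lambda$, which proves the claim.

At $t=T$, the claim gives $|p(x,T)-p(y,T)|\le6L|x-y|$ whenever $|x-y|\le r$. Hence $\norm{\nabla p(T)}_\infty\le6L$, which is \eqref{lipest}.
\end{proof}

Interpolation now replaces the maximum of $|\bar p|$ by its $L^\alpha$-norm. Let
\[
\gamma=\frac{n+\alpha}{(2-a)\alpha-an},
\]
which is positive by \eqref{alcond}.

\begin{proposition}\label{smooth}
One has
\begin{equation}\label{smoothest}
\norm{\nabla p(T_0+T)}_\infty\le C\big(B_I+(Y_I^2/T)^\gamma\big).
\end{equation}
\end{proposition}
\begin{proof}
The function $f(t)=B_I+\norm{\nabla p(t)}_\infty$ is continuous on $[0,T]$, and $f\ge1+\norm{\nabla\bar p}_\infty$. Let $\tau\in(0,T]$ be a point at which $t^\gamma f(t)$ is largest. Then $f\le2^\gamma f(\tau)$ on $[\tau/2,\tau]$, and \eqref{interp} yields
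\[
1+\max_{[\tau/2,\tau]}\norm{\bar p}_\infty\le CY_I\,f(\tau)^{\frac n{n+\alpha}}.
\]
Proposition \ref{lip} on the interval $[\tau/2,\tau]$ gives
\[
f(\tau)\le CB_I+C(Y_I^2/\tau)^{\frac1{2-a}}f(\tau)^\vartheta,\qquad \vartheta=\frac{2n}{(2-a)(n+\alpha)}.
\]
Here $(2-a)(1-\vartheta)=1/\gamma>0$. By Young's inequality, $f(\tau)\le CB_I+C(Y_I^2/\tau)^\gamma$. Therefore
\[
T^\gamma f(T)\le\tau^\gamma f(\tau)\le CB_IT^\gamma+CY_I^{2\gamma}.\qedhere
\]
\end{proof}

To express this in terms of the data, let $\ell(t)=\min\{1,t/3\}$ for $t>0$. We write $B(t)$ and $Y(t)$ for $B_I$ and $Y_I$ with $I=[t-\ell(t),t]$.

\begin{theorem}\label{gradthm}
{\rm(i)} For all $t>0$,
\[
\norm{\nabla p(t)}_\infty\le C\big(B(t)+\ell(t)^{-\gamma}\mathcal N_1(t)^{2\gamma}\big).
\]

{\rm(ii)} If $A(\alpha)<\infty$, then
\[
\limsup_{t\to\infty}\norm{\nabla p(t)}_\infty\le C\Big(\limsup_{t\to\infty}B(t)+\mathcal N_2^{2\gamma}\Big).
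\]

{\rm(iii)} If $\beta(\alpha)<\infty$, then for all large $t$,
\[
\norm{\nabla p(t)}_\infty\le C\big(B(t)+\mathcal N_3(t)^{2\gamma}\big).
\]
\end{theorem}
\begin{proof}
In the three cases, Theorem \ref{Lalpha} gives, respectively,
\begin{equation}\label{Ybounds}
Y(t)\le C\mathcal N_1(t),\qquad \limsup_{t\to\infty}Y(t)\le C\mathcal N_2,\qquad Y(t)\le C\mathcal N_3(t)\ \text{ for large }t.
\end{equation}
Insert these into \eqref{smoothest} with $I=[t-\ell(t),t]$.
\end{proof}

\section{$L^\infty$-estimates for the time derivative}\label{timesec}

Once the gradient is bounded, the time differences of $p$ solve a uniformly parabolic linear equation. We truncate them at a level that rises linearly in time, and show that the part above this level dies out.

\begin{proposition}\label{nashprop}
Let $G=1+\max_I\norm{\nabla p}_\infty$ and $k_I=\max_{\Gamma\times I}|\psi_t|$. Then
\[
\norm{p_t(T_0+T)}_\infty\le k_I+C(G^a/T)^{n/4}\norm{p_t(T_0)}_2.
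\]
\end{proposition}
\begin{proof}
For $h>0$, the quotient $q(t)=(p(t+h)-p(t))/h$ satisfies
\[
q_t=\nabla\cdot(\mathcal A_h\nabla q),\qquad \mathcal A_h=\int_0^1DF(\nabla p+sh\nabla q)\,ds.
\]
If $h$ is small, \eqref{ell} and the continuity of $\nabla p$ give $\mathcal A_h\ge\mu\,\Id$ on $U\times I$, with $\mu=c_1(2G)^{-a}$. Let $m_h=\max_{\Gamma\times I}|q|$ and, for $\kappa>0$,
\[
w=\max\{q-m_h-\kappa t,0\},\qquad \eta(t)=\norm{w(t)}_2^2.
\]
For $t>0$, the function $w(t)$ is Lipschitz with compact support in $U$. Integrating by parts,
\[
-\eta'=-2\int_Uw(q_t-\kappa)\,dx\ge2\mu\norm{\nabla w}_2^2+2\kappa\norm{w}_1.
\]
This bounds both factors on the right of \eqref{nash}, so $\mu^n\kappa^4\eta^{n+2}\le C(-\eta')^{n+4}$.

Suppose $\eta(T)>0$. Then $\eta>0$ on $[0,T]$, and $-\big(\eta^{\frac2{n+4}}\big)'\ge c(\mu^n\kappa^4)^{\frac1{n+4}}$. Integration yields
\[
(\mu T)^n(\kappa T)^4\le C\eta(0)^2\le C\norm{q(0)}_2^4.
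\]
For every $\kappa$ too large for this inequality we thus have $\eta(T)=0$, that is, $q(T)\le m_h+\kappa T$. The same applies to $-q$. Taking the infimum over such $\kappa$,
\[
\norm{q(T)}_\infty\le m_h+C(\mu T)^{-n/4}\norm{q(0)}_2.
\]
Finally, $q\to p_t$ uniformly on $\bar U\times I$ as $h\to0$.
\end{proof}

The $L^2$-norm of $p_t$ is handled by the usual energy estimates, cf. \cite{HI,HK1}. We include the proof of the form we need. Let
\[
J_I=1+\int_I\big(\norm{\nabla\Psi}_2^2+\norm{\Psi_t}_2^2+\norm{\nabla\Psi_t}_2^2\big)\,dt.
\]

\begin{lemma}\label{energy}
One has $\displaystyle\int_I(t-T_0)\norm{p_t(t)}_2^2\,dt\le C(Y_I^2+J_I)$.
\end{lemma}
\begin{proof}
The function $W(z)=\int_0^{|z|}K(\xi)\xi\,d\xi$ has gradient $F$ and is convex. Since $K$ is decreasing and bounded, $c|F(z)|^2\le W(z)\le F(z)\cdot z$. Let $E(t)=\int_UW(\nabla p)\,dx$. Testing the equation with $\bar p$ and using Cauchy's inequality, we get
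\[
\frac d{dt}\norm{\bar p}_2^2+E\le C\big(\norm{\bar p}_2^2+\norm{\nabla\Psi}_2^2+\norm{\Psi_t}_2^2\big).
\]
As $\alpha\ge2$ and $T\le1$, this gives $\int_0^TE\,dt\le C(Y_I^2+J_I)$.

By convexity, $E(t+h)-E(t)$ lies between the values at $s=t$ and $s=t+h$ of
\[
\int_UF(\nabla p(s))\cdot\nabla\big(p(t+h)-p(t)\big)\,dx.
\]
Write $p=\bar p+\Psi$ in the difference, integrate the $\bar p$ term by parts, divide by $h$ and let $h\to0$. The result is
\[
E'=-\int_Up_t\bar p_t\,dx+\int_UF(\nabla p)\cdot\nabla\Psi_t\,dx
\le-\tfrac12\norm{p_t}_2^2+E+C\big(\norm{\Psi_t}_2^2+\norm{\nabla\Psi_t}_2^2\big).
\]
Multiplying by $t$ and integrating, we obtain $\frac12\int_0^Tt\norm{p_t}_2^2\,dt\le2\int_0^TE\,dt+CJ_I$.
\end{proof}

Let $\gamma'=1+n(1+a\gamma)/4$, and write $k(t)$ and $J(t)$ for $k_I$ and $J_I$ with $I=[t-\ell(t),t]$.

\begin{theorem}\label{timethm}
{\rm(i)} For all $t>0$,
\[
\norm{p_t(t)}_\infty\le k(t)+C\ell(t)^{-\gamma'}\mathcal N_1(t)^{2\gamma'}B(t)^{an/4}J(t)^{1/2}.
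\]

{\rm(ii)} If $A(\alpha)<\infty$, then
\[
\limsup_{t\to\infty}\norm{p_t(t)}_\infty\le\limsup_{t\to\infty}k(t)+C\mathcal N_2^{2\gamma'}\limsup_{t\to\infty}\big(B(t)^{an/4}J(t)^{1/2}\big).
\]

{\rm(iii)} If $\beta(\alpha)<\infty$, then for all large $t$,
\[
\norm{p_t(t)}_\infty\le k(t)+C\mathcal N_3(t)^{2\gamma'}B(t)^{an/4}J(t)^{1/2}.
\]
\end{theorem}
\begin{proof}
Consider first a general $I$, translated to $[0,T]$. By Lemma \ref{energy}, there is $\tau\in[T/2,3T/4]$ with $\norm{p_t(\tau)}_2\le CT^{-1}Y_IJ_I^{1/2}$. By Proposition \ref{smooth}, $1+\norm{\nabla p}_\infty\le CB_I(Y_I^2/T)^\gamma$ on $[\tau,T]$. Proposition \ref{nashprop} on $[\tau,T]$ therefore gives
\[
\norm{p_t(T)}_\infty\le k_I+C(Y_I^2/T)^{\gamma'}B_I^{an/4}J_I^{1/2}.
\]
Now take $I=[t-\ell(t),t]$ and use \eqref{Ybounds}.
\end{proof}

\section{Comparison with the earlier estimates}\label{compare}

We recall the form of the bounds in \cite{HK2}. They involve positive exponents $\delta_1$ and $z_3$, together with
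\[
\frac{2n}{n+2}<s_0<2,\quad \sigma=\frac{2-s_0}{s_0},\quad s_1=\frac1{2/n-\sigma},\quad s_2>\max\Big\{2,\frac a\sigma\Big\},\quad s_3=1+\sigma s_1.
\]
For $s\le3(2-a)$ one sets $\tilde s=\max\{\frac{s+a}2,\frac s{2-a}-1\}$, and otherwise $\tilde s=\frac s{2-a}$. The estimates read
\begin{align}
\norm{\nabla p(t)}_\infty&\le C\,\mathcal P\,\mathcal K^{\tilde s_2s_3}\exp\big(C\mathcal Q\,\ell^{-1/\delta_1}\mathcal N^{z_3}\big),\label{old1}\\
\norm{p_t(t)}_\infty&\le C\,\mathcal P\,\mathcal K^{\tilde s_2(s_3-1)}\mathcal G^{s_3/2}\exp\big(C\mathcal Q\,\ell^{-1/\delta_1}\mathcal N^{z_3}\big)+\sup\norm{\psi_t}_{L^\infty(\Gamma)},\label{old2}
\end{align}
with $\ell=\ell(t)$ and, in the notation of \cite{HK2}, the following entries.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lllll}
Theorems&Case&$\mathcal N$&$\mathcal K$&$\mathcal G$\\ \hline
7.2(i), 8.2(i)&$0<t\le3$&$(1+\norm{\bar p_0}_\alpha)\mathcal K_1\ge\mathcal N_1$&$\mathcal K_2$&$1+\int_0^tG_3$\\
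7.2(ii), 8.2(ii)&$t>3$&$(1+\norm{\bar p_0}_\alpha)\mathcal K_1\ge\mathcal N_1$&$\tilde{\mathcal K}_2$&$1+\int_{t-2}^tG_3$\\
7.3(i), 8.3(i)&$A(\alpha)<\infty$, $t\to\infty$&$\mathcal A_1=\mathcal N_2$&$\mathcal A_2$&$\mathcal G_2$\\
7.3(ii), 8.3(ii)&$\beta(\alpha)<\infty$, $t$ large&$\tilde{\mathcal K}_1\ge\mathcal N_3$&$\tilde{\mathcal K}_2$&$1+\int_{t-2}^tG_3$
\end{tabular}
\end{center}
The symbols $\mathcal P$ and $\mathcal Q$ collect the remaining factors. Up to constants, these are positive powers of numbers not less than one, and negative powers of $t$ when $t\le3$. Hence $\mathcal P,\mathcal Q\ge c$. By their definitions,
\begin{gather*}
\mathcal K\ge1+\sup\Big(\norm{\nabla\Psi}_\infty^2+\norm{\nabla^2\Psi}_\infty+\norm{\Psi_t}_\infty^{\frac2{2-a}}\Big),\\
G_3\ge\norm{\nabla\Psi}_2^2+\norm{\Psi_t}_2^2+\norm{\nabla\Psi_t}_2^2.
\end{gather*}
The suprema here and in \eqref{old2} are over time intervals containing $[t-\ell(t),t]$. In the third row, these suprema and the left-hand sides of \eqref{old1}, \eqref{old2} are replaced by upper limits, $\ell=1$, and $\mathcal G_2=1+\limsup_{t\to\infty}\int_{t-1}^tG_3$.

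\begin{corollary}[{\cite[Theorems 7.2, 7.3, 8.2, 8.3]{HK2}}]
Estimates \eqref{old1} and \eqref{old2} hold in all four cases, for every admissible choice of the exponents.
\end{corollary}
\begin{proof}
We have $B(t)\le2\mathcal K$ and $J(t)\le\mathcal G$, and $k(t)$ does not exceed the last term of \eqref{old2}. In the third row the same holds for the upper limits. From $\tilde s_2\ge s_2/2>1$, $s_1>n/2$ and $s_3>1$ we get
\[
\tilde s_2s_3>1,\qquad \frac{s_3}2>\frac12,\qquad \tilde s_2(s_3-1)>\frac a{2\sigma}\cdot\frac{\sigma n}2=\frac{an}4.
\]
Finally, $X=\ell^{-1/\delta_1}\mathcal N^{z_3}$ is a product of two factors not less than one. So any fixed power of $\mathcal N^2/\ell$ is bounded by a fixed power of $X$, and hence by $Ce^{cX}$. Theorem \ref{gradthm} now gives \eqref{old1}, and Theorem \ref{timethm} gives \eqref{old2}.
\end{proof}

\begin{remark}
{\rm(a)} As $t\to0$, our bounds grow like a power of $1/t$, whereas \eqref{old1} and \eqref{old2} grow exponentially. Also, Theorem \ref{timethm}{\rm(i)} does not involve $\nabla p_0$, which enters \cite[Theorem 8.2(i)]{HK2}.

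{\rm(b)} The intermediate inequalities of \cite{HK2}, such as its Theorems 4.4 and 7.1, are bypassed here, and we do not reprove them. Theorem \ref{gradthm} does bound the pressure, because $\norm{\bar p}_\infty\le C\norm{\nabla\bar p}_\infty$, but through stronger norms of $\Psi$ than those in \cite[Theorem 4.4]{HK2}.
\end{remark}

\end{document}
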